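\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wk}{\|X\|_{rp,w}^{rp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Wasserstein concentration of the empirical measure:\\ a short proof by a change of cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Hoeffding, Fuk--Nagaev and Bernstein type inequalities of Dedecker, Fischer and Michel for the Wasserstein distance between an empirical measure and its parent distribution. We replace the cost $d^p$ by an equivalent cost for which the influence of an observation is bounded by its own size. One martingale inequality then gives all the deviation bounds, and the covering dimension is needed only to estimate an expectation. The Bernstein type statement needs a correction, which we supply.
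\end{abstract}

\section{Introduction}

Let $X,X_1,\dots,X_n$ be independent random variables with common distribution $\mu$ on a Polish space $(E,d)$, and let $L_n=\frac1n\sum_{i=1}^n\delta_{X_i}$. For $p\ge1$, we are interested in the upper tail of
\[
T_n=W_p^p(L_n,\mu)=\inf_\pi\int d(y,z)^p\,\pi(dy,dz),
\]
where $\pi$ ranges over the couplings of $L_n$ and $\mu$. We fix a Borel set $S$ with $\mu(S)=1$, called the support, and a point $x_0\in E$. We write
\[
|y|=d(x_0,y),\qquad Y=|X|^p,\qquad H(u)=\PP(|X|>u),\qquad \|X\|_{q,w}^q=\sup_{u>0}u^qH(u).
\]
The last quantity is the weak moment of order $q$. The covering number $N(B,\delta)$ is the least number of closed balls of radius $\delta$, centred in $B$, that cover $B$. When the covering numbers of the support grow at most like $\delta^{-\alpha}$, in the sense of \eqref{cov1} or \eqref{cov2} below, $\alpha$ is called its covering dimension.

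For $E=\R^d$, deviation inequalities for $T_n$ were obtained by Fournier and Guillin \cite{FG}. They were refined by Dedecker and Merlev\`ede \cite{DM} under weak moments, and by Larsson, Park and Wiesel \cite{LPW} by means of self-normalised empirical processes. Dedecker, Fischer and Michel \cite{DFM} extended the inequalities of \cite{FG,DM} to Polish spaces, with $\alpha$ in the role of $d$. Their proof estimates all the moments of $T_n$ for a bounded support, using Rosenthal's inequality with constants of optimal order. It then applies these estimates conditionally on the number of observations in each annulus around $x_0$. The resulting main and remainder terms are treated separately under each moment assumption, and the exponential case relies on a lemma of \cite{FG}.

A more direct route is to bound $\E T_n$ and then use the martingale method. It is known to work when $S$ is bounded (Weed and Bach \cite{WB}) and when $p=1$ (Dedecker and Fan \cite{DF}). Related arguments apply to $W_p$ instead of $W_p^p$ \cite{Lei}, or after truncation to a ball \cite{HY}. For an unbounded support and $p>1$ there is an obstacle. Moving an observation from $y$ to $x_0$ changes its cost by $d(y,z)^p-|z|^p$, and this is not bounded in the destination $z$.

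In this note we remove the obstacle by using the cost
\begin{equation}\label{cost}
c(y,z)=\min\big\{d(y,z)^p,\ 2^{1-p}(|y|^p+|z|^p)\big\}.
\end{equation}
The triangle inequality shows that
\begin{equation}\label{key}
4^{1-p}d(y,z)^p\le c(y,z)\le d(y,z)^p\qquad\text{and}\qquad |c(y,z)-c(x_0,z)|\le|y|^p .
\end{equation}
The optimal cost for $c$ is therefore comparable to $T_n$, and it fluctuates no more than a sum of independent copies of $Y$. This is Theorem \ref{thm:free}, which holds in every Polish space. The theorems of \cite{DFM} follow from it and from a bound on $\E T_n$. No higher moment of $T_n$ is estimated, and the value of $\alpha$ plays no part in the deviation argument.

Apart from this use of \eqref{cost}, which we have not found in the literature, the ingredients are classical, and we include their proofs. The bound on $\E T_n$ comes from the multiscale matching of \cite{Dud,DSS,BLG,FG,WB}. The martingale inequality is that of \cite{Yur,PS}, and the truncation follows \cite{FN}. Costs resembling \eqref{cost} occur, for another purpose, in transport with a reservoir \cite{FiGi}.

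One consequence concerns large deviations. If $\mu$ has a weak moment of order $rp$ for some $r>1$, then for every $x>0$,
\begin{equation}\label{LD}
\limsup_{n\to\infty}n^{r-1}\,\PP(T_n>x)\le C_{p,r}\frac{\wk}{x^r}.
\end{equation}
In \cite{DFM} this is proved under a covering assumption and with some values of $r$ excluded. Neither restriction is needed.

Section \ref{sec:bounded} treats a totally bounded support. The results for an unbounded support are stated in Section \ref{sec:unbounded} and proved in Section \ref{sec:proofs}. Appendix \ref{app:mart} contains the martingale inequality. Appendix \ref{app:ex} shows that Theorem 4 of \cite{DFM} is false as printed; Theorem \ref{thm:exp} is the corrected statement. We do not discuss the maximal inequalities and almost sure rates of \cite{DFM}.

The symbol $C_{a,b,\dots}$ stands for a positive constant, depending only on $a,b,\dots$, whose value may differ at each occurrence. We exclude the trivial case in which $\mu$ is a Dirac mass.

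\section{Totally bounded support}\label{sec:bounded}

In this section $S$ has diameter $\Delta$, and there are $\alpha,\beta>0$ such that
\begin{equation}\label{cov1}
N(S,\delta)\le\beta(\Delta/\delta)^\alpha\qquad\text{for }0<\delta\le\Delta .
\end{equation}
The following notation is used throughout. Put $s=\alpha/(\alpha-p)$ if $\alpha>2p$, and $s=2$ otherwise, so that $1<s\le2$. Define the increasing functions
\[
\varphi(v)=\begin{cases}v&\text{if }v\le1,\\ v^{1/s}&\text{if }v>1,\ \alpha\ne2p,\\ \sqrt v\,\log(ev)&\text{if }v>1,\ \alpha=2p,\end{cases}
\qquad\qquad
\vartheta(u)=\begin{cases}u^2&\text{if }\alpha<2p,\\ u^2/\log^2(e+1/u)&\text{if }\alpha=2p,\\ u^{\alpha/p}&\text{if }\alpha>2p.\end{cases}
\]
They are linked by the implication
\begin{equation}\label{invert}
u\le K\varphi(n)/n\quad\Longrightarrow\quad n\vartheta(u)\le C_{K,p,\alpha}.
\end{equation}
Indeed, the sequence $n\vartheta(K\varphi(n)/n)$ is constant if $\alpha\ne2p$, and it converges to $4K^2$ if $\alpha=2p$.

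\subsection{The first moment}

A \emph{matching} is a measure $\pi$ on $E\times E$ whose marginals are dominated by $L_n$ and $\mu$ respectively. Its cost is $\int d^p\,d\pi$.

\begin{lemma}\label{lem:match}
Let $B\subset B'$ be Borel sets. Suppose that $B'$ has diameter at most $D$, and that $N(B',\delta)\le\beta(D/\delta)^\alpha$ for $0<\delta\le D$. Then there is a matching $\pi$ on $B\times B$, of mass $L_n(B)\wedge\mu(B)$, such that
\[
\E\Big[\int d^p\,d\pi+D^p|L_n(B)-\mu(B)|\Big]\le C_{p,\alpha,\beta}\,D^p\,\frac{\varphi(n\mu(B))}{n}.
\]
\end{lemma}

\begin{proof}
Let $v=n\mu(B)$, and let $m\ge0$ be the least integer with $2^{m\alpha}\ge v$. For $0\le k\le m$, a minimal cover gives a Borel map $P_k:B'\to B'$ that takes at most $\beta2^{k\alpha}$ values and moves points by at most $D2^{-k}$. The map $P_0$ is constant. Let $\cQ_k$ be the partition of $B$ into the fibres of $P_k\circ\dots\circ P_m$. These partitions are nested, $\cQ_0=\{B\}$, and $\cQ_k$ has at most $\beta2^{k\alpha}$ cells, of diameter at most $4D2^{-k}$.

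For $k=m,m-1,\dots,0$ in turn, match as much mass as possible inside each $Q\in\cQ_k$. Explicitly, if $\nu'$ and $\mu'$ are the parts of $L_n$ and $\mu$ not yet matched, add $\nu'|_Q\otimes\mu'|_Q/(\nu'(Q)\vee\mu'(Q))$ to $\pi$, with $0/0=0$. The earlier steps removed equal masses from $L_n|_Q$ and $\mu|_Q$. Hence the total mass left unmatched in $B$ after step $k$ is
\[
U_k=\sum_{Q\in\cQ_k}|L_n(Q)-\mu(Q)| .
\]
Step $m$ costs at most $(4D2^{-m})^p\mu(B)$, and step $k-1$ costs at most $(8D2^{-k})^pU_k$. Thus
\[
\int d^p\,d\pi+D^pU_0\le(8D)^p\Big(2^{-mp}\frac vn+\sum_{k=0}^m2^{-kp}U_k\Big).
\]
If $v\le1$, then $m=0$, and we conclude with $\E U_0\le2v/n$. If $v>1$, the Cauchy--Schwarz inequality gives $\E U_k\le\sum_Q\sqrt{\mu(Q)/n}\le\sqrt{\beta2^{k\alpha}v}/n$. The right-hand side then has expectation at most
\[
\frac{(8D)^p}{n}\Big(v^{1-p/\alpha}+\sqrt{\beta v}\sum_{k=0}^m2^{k(\alpha/2-p)}\Big).
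\]
Since $2^{m\alpha}<2^\alpha v$, summing the geometric progression bounds the bracket by $C_{p,\alpha,\beta}\varphi(v)$.
\end{proof}

\subsection{Hoeffding-type inequalities}

For a continuous cost $0\le c\le d^p$, and $\mu$ with $\E Y<\infty$, set
\[
F_c(y_1,\dots,y_n)=\inf\sum_{i=1}^n\int c(y_i,z)\,\mu_i(dz),
\]
the infimum being over probability measures $\mu_1,\dots,\mu_n$ with average $\mu$. As an infimum of continuous functions, $F_c$ is Borel. Disintegrating couplings gives $nT_n=F_{d^p}(X_1,\dots,X_n)$. The admissible $\mu_i$ do not depend on the $y_i$, and therefore:
\begin{equation}\label{diff}
\text{replacing $y_i$ by $x_0$ changes $F_c$ by at most }\ \sup_{z\in S}|c(y_i,z)-c(x_0,z)| .
\end{equation}
For a bounded support the cost $d^p$ itself will do, as observed in \cite{WB}. This gives Proposition 3 of \cite{DFM}.

\begin{proposition}\label{prop:hoeff}
Under \eqref{cov1}, for every $x>0$,
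\[
\PP(T_n>x)\le e^2\exp\big(-C_{p,\alpha,\beta}\,n\,\vartheta(x/\Delta^p)\big)\ind_{x\le\Delta^p}.
\]
\end{proposition}

\begin{proof}
We may take $\Delta=1$, $x\le1$ and $x_0\in S$. Lemma \ref{lem:match} with $B=B'=S$ gives $\E T_n\le C_{p,\alpha,\beta}\varphi(n)/n$. If $x<4\E T_n$, then by \eqref{invert} the asserted bound is at least $1$, once its constant is small enough. If $x\ge4\E T_n$, use \eqref{diff} and apply Lemma \ref{lem:mart} to $F_{d^p}$ on $S^n$, with $h=M=1$, $t=nx/2$ and $\theta=x/4$. This gives $\PP(T_n>x)\le e^{-nx^2/16}$, and $x^2\ge\vartheta(x)$.
\end{proof}

\section{Unbounded support}\label{sec:unbounded}

\subsection{An inequality with no covering assumption}

Let $\psi(u)=e^u-1-u$.

\begin{theorem}\label{thm:free}
Assume only that $\E Y<\infty$. Let $x\ge4^p\,\E T_n$ and $t=4^{-p}nx$. For all $M,\theta>0$,
\begin{equation}\label{master}
\PP(T_n>x)\le2n\PP(Y>M)+\exp\big(-\theta t+n\,\E\psi(\theta(Y\wedge M))\big).
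\end{equation}
In particular, for every $q>0$,
\begin{equation}\label{poly}
\PP(T_n>x)\le2n\PP(Y>t/q)+e\,\big(n\,\E[1\wedge(qY/t)^2]\big)^q .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:LD}
Inequality \eqref{LD} holds in every Polish space, for every $r>1$.
\end{corollary}

\subsection{Fuk--Nagaev type inequalities under weak moments}

From now on we make the assumption of \cite{DFM}: there are $\alpha,\beta>0$ such that
\begin{equation}\label{cov2}
N(S\cap B(x_0,\rho),\delta)\le\beta(2\rho/\delta)^\alpha\qquad\text{for }\rho>0,\ 0<\delta\le2\rho .
\end{equation}
Set $I_b=\int_0^\infty H(u)^{1/b}u^{p-1}\,du$ and, when $I_s<\infty$,
\[
A(n,x)=e^2\exp\big(-C_{p,\alpha,\beta}\,n\,\vartheta(x/I_s)\big)\ind_{x\le8^p\E Y}.
\]

\begin{theorem}\label{thm:FN}
Assume \eqref{cov2}, and let $x>0$.
\begin{enumerate}
\item If $\mu$ has a weak moment of order $rp$ with $r>2$, then for every $q>r$,
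\[
\PP(T_n>x)\le A(n,x)+C_{p,q,r}\Big\{\frac{I_2^q}{x^qn^{q/2}}+\frac{\wk}{x^rn^{r-1}}\Big\}.
\]
\item If $I_2<\infty$, then $\displaystyle\PP(T_n>x)\le A(n,x)+C_p\frac{I_2^2}{x^2n}$.
\item If $\mu$ has a weak moment of order $rp$ with $s<r<2$, then $\displaystyle\PP(T_n>x)\le A(n,x)+C_{p,r}\frac{\wk}{x^rn^{r-1}}$.
\item If $\alpha\ne2p$ and $I_s<\infty$, then $\displaystyle\PP(T_n>x)\le C_{p,\alpha,\beta}\frac{I_s^s}{x^sn^{s-1}}$.
\item If $\mu$ has a weak moment of order $rp$ with $1<r<s$, then $\displaystyle\PP(T_n>x)\le C_{p,\alpha,\beta,r}\frac{\wk}{x^rn^{r-1}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the notation of \cite{DFM}, $I_2=I_{2p,p}$, and $I_s=I_{\alpha,p}$ when $\alpha>2p$. Theorem 1 of that paper consists of items 1--5 for $\alpha>2p$. Its Theorem 2 consists of items 1, 4, 5 for $\alpha<2p$, and its Theorem 3 of items 1, 2, 5 for $\alpha=2p$. The constants depend on the same parameters. (A constant inside the logarithm in $\vartheta$ can be absorbed in $C_{p,\alpha,\beta}$.) Our proof shows that $A(n,x)$ may be replaced by the smaller quantity $\ind_{x<4^p\E T_n}$.
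\end{remark}

\subsection{Bernstein-type inequalities under exponential moments}

\begin{theorem}\label{thm:exp}
Assume \eqref{cov2}, and suppose that $\cE=\E\exp(\lambda|X|^\kappa)<\infty$ for some $\lambda,\kappa>0$. There are $C_1,C_2>0$, depending only on $p,\kappa,\lambda,\cE$, such that for every $x>0$,
\begin{equation}\label{bern}
\PP(T_n>x)\le A(n,x)+C_1e^{-C_2nx^2}\ind_{x\le1}+C_1\begin{cases}\exp(-C_2nx^{\kappa/p})\ind_{x>1}&\text{if }\kappa\ge p,\\ \exp(-C_2(nx)^{\kappa/p})&\text{if }\kappa<p.\end{cases}
\end{equation}
If $\kappa<p$ and $\E Y=1$, the middle term can be omitted.
\end{theorem}

\begin{remark}\label{rem:gauss}
Theorem 4 of \cite{DFM} is stated without the middle term, and in that form it fails both for $\kappa>p$ and for $\kappa<p$ (Appendix \ref{app:ex}). Its proof starts by normalising $\E Y=1$. Under this normalisation the printed inequality remains false for $\kappa>p$, while for $\kappa<p$ it follows from the last assertion above. No middle term is visible in \cite[Theorem 2]{FG}, because there the constants of the first exponential may depend on $\kappa,\lambda,\cE$.
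\end{remark}

\begin{remark}
Unlike \cite{FG,DFM}, Theorem \ref{thm:exp} allows $\kappa=p$, and for $\kappa<p$ it has the exponent $\kappa/p$ in place of $(\kappa-\varepsilon)/p$ when $x\le1$. In $\R^d$, with the ambient dimension, both improvements are due to \cite{LPW}.
\end{remark}

\section{Proofs in the unbounded case}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:free}}

Let $c$ be the cost \eqref{cost}, and let $a=2^{p-1}$. We first check \eqref{key}. Since $d(y,z)^p\le a(|y|^p+|z|^p)$, we have $a^{-2}d^p\le c\le d^p$. Since $|z|^p\le a(|y|^p+d(y,z)^p)$, we have
\[
|z|^p/a-|y|^p\le c(y,z)\le|z|^p/a+|y|^p .
\]
As $c(x_0,z)=|z|^p/a$, this proves \eqref{key}.

Put $F=F_c(X_1,\dots,X_n)$. By \eqref{key}, $F\le nT_n\le4^{p-1}F$. Hence $\E F\le t$, and $T_n>x$ implies $F>4t\ge2\E F+t$. By \eqref{key} and \eqref{diff}, Lemma \ref{lem:mart} applies to $F_c$ with $h(y)=|y|^p$. This gives \eqref{master}.

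For \eqref{poly}, let $M=t/q$ and $v=n\E[1\wedge(Y/M)^2]$. We may assume $v<1$, and we choose $\theta$ with $e^{\theta M}=1/v$. Since $\psi(\rho u)\le\rho^2e^u$ for $0\le\rho\le1$ and $u\ge0$, we get $n\E\psi(\theta(Y\wedge M))\le ve^{\theta M}=1$. Moreover $e^{-\theta t}=v^q$. \qed

\begin{proof}[Proof of Corollary \ref{cor:LD}]
The product coupling gives
\begin{equation}\label{trivial}
T_n\le2^{p-1}\Big(\frac1n\sum_{i=1}^n|X_i|^p+\E Y\Big),
\end{equation}
so $(T_n)$ is uniformly integrable. Almost surely $L_n\to\mu$ weakly and with convergence of $p$-th moments, which means that $T_n\to0$ \cite[Theorem 6.9]{Vil}. Thus $\E T_n\to0$, and \eqref{poly} applies for large $n$. Take $b=(1+r\wedge2)/2$ and $q=r/(b-1)$. The first term of \eqref{poly} is at most $2n(q/t)^r\wk$. The second is at most $e(n(q/t)^b\E Y^b)^q=O(n^{-r})$.
\end{proof}

\subsection{The first moment}

The assumption \eqref{cov2} is used only in the next lemma.

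\begin{lemma}\label{lem:mean}
Assume \eqref{cov2}.
\begin{itemize}
\item[(a)] If $I_s<\infty$, then $\E T_n\le C_{p,\alpha,\beta}I_s\,\varphi(n)/n$. Moreover, if the constant in $A$ is small enough, then $A(n,x)\ge1$ whenever $x<4^p\E T_n$.
\item[(b)] If $1<r<s$, then $\E T_n\le C_{p,\alpha,\beta,r}\|X\|_{rp,w}^p\,n^{1/r-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, apply Lemma \ref{lem:match} to $B_j=\{y\in S:2^{j-1}<|y|\le2^j\}$, with $B'=S\cap B(x_0,2^j)$ and $D=2^{j+1}$. Add up the matchings, and couple the unmatched parts of $L_n$ and $\mu$ arbitrarily. Since $d(y,z)^p\le2^{p-1}(|y|^p+|z|^p)$, this last step costs at most $\sum_j2^{(j+1)p}|L_n(B_j)-\mu(B_j)|$. As $\mu(B_j)\le H(u)$ for $u\in[2^{j-2},2^{j-1}]$, we obtain
\[
\E T_n\le\frac{C_{p,\alpha,\beta}}{n}\sum_{j\in\mathbb Z}2^{jp}\varphi(n\mu(B_j))\le\frac{C_{p,\alpha,\beta}}{n}\int_0^\infty\varphi(nH(u))\,u^{p-1}\,du .
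\]

(a) The function $\varphi(v)/v^{1/s}$ is nondecreasing, so $\varphi(nH)\le\varphi(n)H^{1/s}$. This gives the bound on $\E T_n$. If $x<4^p\E T_n$, then $n\vartheta(x/I_s)\le C_{p,\alpha,\beta}$ by \eqref{invert}, and $x\le8^p\E Y$ by \eqref{trivial}. The claim about $A$ follows.

(b) Substitute $u^p=n^{1/r}\|X\|_{rp,w}^p\,v$, so that $nH(u)\le v^{-r}$. The integral $\int_0^\infty\varphi(v^{-r})\,dv$ converges at infinity because $r>1$, and at zero because $r<s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:FN}}

In items 1--4 the assumptions imply $I_s<\infty$. If $x<4^p\E T_n$, Lemma \ref{lem:mean} shows that each of the five bounds is at least $1$, for suitable constants. We may therefore assume $x\ge4^p\E T_n$ and use \eqref{poly}, with $t=4^{-p}nx$. We shall need
\begin{equation}\label{moments}
\PP(Y>u)\le\wk\,u^{-r}\qquad\text{and}\qquad\E Y^b\le(pI_b)^b\quad(b\ge1).
\end{equation}
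The second bound is Minkowski's inequality applied to $Y=p\int_0^\infty\ind_{|X|>u}\,u^{p-1}du$.

Item 1 follows from \eqref{poly} with $q/2$ in place of $q$, and from \eqref{moments} with $b=2$. For the other items, take $q=1$ in \eqref{poly} to get
\[
\PP(T_n>x)\le5n\,\E[1\wedge(Y/t)^2].
\]
For $1\le b\le2$ this expectation is at most $(pI_b/t)^b$, which gives items 2 and 4. It also equals $\int_0^12u\,\PP(Y>tu)\,du$, which for $r<2$ is at most $\frac{2}{2-r}\wk\,t^{-r}$. This gives items 3 and 5. \qed

\subsection{Proof of Theorem \ref{thm:exp}}

By Lemma \ref{lem:mean}(a) we may again assume $x\ge4^p\E T_n$. Let $\gamma=\kappa/p$ and $g=\gamma\wedge1$. The quantities $V_k=\E[Y^k\exp(\lambda Y^g/2)]$, $k=1,2,3$, are bounded in terms of $p,\kappa,\lambda,\cE$. We use \eqref{master} with $M=t$ and $\theta\le\lambda t^{g-1}/2$. Then
\begin{equation}\label{two}
\theta(Y\wedge t)\le\lambda Y^g/2\qquad\text{and}\qquad\PP(Y>t)\le V_2\,t^{-2}\exp(-\lambda t^g/2).
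\end{equation}
Choose $\theta=\min\{\lambda t^{g-1}/2,\ t/(2nV_2)\}$. Since $\psi(u)\le u^2e^u$, we have $n\E\psi(\theta(Y\wedge t))\le n\theta^2V_2\le\theta t/2$. If $t^2\ge nV_2$, then \eqref{master} and \eqref{two} yield
\[
\PP(T_n>x)\le3\exp\Big(-\frac14\min\Big\{\lambda t^g,\frac{t^2}{nV_2}\Big\}\Big).
\]
If $t^2<nV_2$, this bound exceeds $1$, so it holds in all cases.

For $\gamma<1$ this proves \eqref{bern}, since $nx^2\ge(nx)^\gamma$ when $x>1$. For $\gamma\ge1$ it proves \eqref{bern} on $x\le x_1$, for any $x_1$ depending only on $p,\kappa,\lambda,\cE$. Take $x_1\ge2^p\E Y$, and let $x>x_1$. By \eqref{trivial} and Jensen's inequality, $T_n>x$ implies $\sum_i|X_i|^\kappa>2^{-\kappa}nx^\gamma$. This event has probability at most $\cE^n\exp(-\lambda2^{-\kappa}nx^\gamma)$, which is at most $\exp(-\lambda2^{-\kappa-1}nx^\gamma)$ if $x_1$ is large enough. The proof of \eqref{bern} is complete.

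For the last assertion, let $\gamma<1$, $\E Y=1$ and $x\le1$. Then $pI_s\ge1$ by \eqref{moments}. Put $s'=s/(s-1)\ge2$, so that $\vartheta(u)\le u^{s'}$. We may assume $n(x/I_s)^{s'}>1$, since otherwise $A(n,x)\ge1$. Then $n\le C_pt^2$, and \eqref{two} gives $2n\PP(Y>t)\le C_pV_2\exp(-\lambda t^\gamma/2)$.

By enlarging $C_1$, we may also assume that $t$ is so large that $\lambda t^{\gamma-1}/2\le1\wedge V_3^{-1}$. For $\theta\le\lambda t^{\gamma-1}/2$, the inequality $\psi(u)\le u^s+u^3e^u$, together with \eqref{moments} and \eqref{two}, gives
\[
\E\psi(\theta(Y\wedge t))\le(p\theta I_s)^s+\theta^3V_3\le2(p\theta I_s)^s .
\]
Define $\theta_*>0$ by $2n(p\theta_*I_s)^s=\theta_*t/2$, so that $\theta_*t=C_{p,\alpha}n(x/I_s)^{s'}$. With $\theta=\min\{\lambda t^{\gamma-1}/2,\theta_*\}$, the last term of \eqref{master} is at most $e^{-\theta t/2}$. This is at most $\exp(-\lambda t^\gamma/4)+A(n,x)$, if the constant in $A$ is small enough. \qed

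\appendix

\section{An inequality for functions of independent variables}\label{app:mart}

The following is the martingale argument of \cite{Yur,PS}, applied conditionally on a likely event, in the spirit of \cite{Com}.

\begin{lemma}\label{lem:mart}
Let $f\ge0$ and $h\ge0$ be measurable, with $\E h(X)<\infty$. Suppose that, for each $i$, replacing $y_i$ by $x_0$ changes $f(y_1,\dots,y_n)$ by at most $h(y_i)$. Let $F=f(X_1,\dots,X_n)$. For all $t,M,\theta>0$,
\[
\PP(F>2\E F+t)\le2n\PP(h(X)>M)+\exp\big(-\theta t+n\,\E\psi(\theta(h(X)\wedge M))\big).
\]
\end{lemma}

\begin{proof}
Suppose first that $h(X)$ is bounded. Write $\E_i$ for the expectation given $X_1,\dots,X_i$. Let $F_i$ be $F$ with $X_i$ replaced by $x_0$, and let $G_i=\E_i(F-F_i)$, so that $|G_i|\le h(X_i)$. Since $F_i$ does not involve $X_i$, we have $\E_iF-\E_{i-1}F=G_i-\E_{i-1}G_i$. The inequalities $\log u\le u-1$ and $\psi(u)\le\psi(|u|)$ give
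\[
\log\E_{i-1}e^{\theta(G_i-\E_{i-1}G_i)}\le\E_{i-1}\psi(\theta G_i)\le\E\psi(\theta h(X)).
\]
Successive conditioning and Markov's inequality then yield
\begin{equation}\label{PS}
\PP(F>\E F+t)\le\exp\big(-\theta t+n\,\E\psi(\theta h(X))\big).
\end{equation}

In general we may assume $n\PP(h(X)>M)\le1/2$. The event $\Omega_0=\{\max_ih(X_i)\le M\}$ then has probability at least $1/2$, so $\E[F\mid\Omega_0]\le2\E F$. Given $\Omega_0$, the $X_i$ are still independent and identically distributed, and $h(X_i)$ is stochastically smaller than $h(X)\wedge M$. Apply \eqref{PS} conditionally on $\Omega_0$, and add $\PP(\Omega_0^c)\le n\PP(h(X)>M)$.
\end{proof}

\section{The middle term in Theorem \ref{thm:exp}}\label{app:ex}

These two examples justify Remark \ref{rem:gauss} and are not used elsewhere. Take $E=S=\R$, $x_0=0$ and $p=\lambda=1$, so that \eqref{cov2} holds with $\alpha=\beta=1$. For $x\le1$, Theorem 4 of \cite{DFM} bounds $\PP(T_n>x)$ by
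\[
e^2\exp(-K_1nx^2/I_2^2)\,\ind_{x\le K_2\E Y}+C_1\exp\big(-C_2(nx)^{\kappa-\varepsilon}\big)\ind_{\kappa<1}.
\]
Here $K_1,K_2$ are absolute constants, $0<\varepsilon<\kappa\ne1$, and $C_1,C_2$ depend only on $\kappa,\varepsilon,\cE$.

\medskip\noindent$\bullet$ \emph{The bound fails for every $\kappa\ne1$.} Fix $0<\eta<\frac12\min(1,1/K_2)$. Let
\[
b=(\log(n+1))^{1/\kappa},\qquad\mu=(1-\eta/n)\delta_0+(\eta/n)\delta_b,\qquad x=b/(2n).
\]
Then $\cE=1+\eta$ for all $n$, and $x>K_2\E Y$. As $n\to\infty$ we have $x\to0$ and $nx\to\infty$, so the bound tends to $0$. However, $T_n>x$ as soon as one observation equals $b$, and this has probability at least $1-e^{-\eta}$.

\medskip\noindent$\bullet$ \emph{For $\kappa>1$ it fails even when $\E Y=1$.} For $b\ge3$, let $\mu=(1-b^{-2})\delta_{b/(b+1)}+b^{-2}\delta_b$. Then $\E Y=1$ and $I_2\le2$, so the bound at $x=1$ is at most $e^2\exp(-K_1n/4)$. If the first $\lceil3n/b\rceil$ observations equal $b$, then $T_n\ge\frac1n\sum_iX_i-1\ge2$. Hence $\PP(T_n>1)\ge b^{-2\lceil3n/b\rceil}$. This exceeds the bound for large $n$ whenever $6(\log b)/b<K_1/4$.

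\end{document}
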